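\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof for geometric influences]
{A short proof of the dimension-free bound for geometric influences on quantum Boolean cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the dimension-free bound of Blecher, Gao and Xu for the largest $L^1$-influence of a contraction on $n$ qubits. The proof takes about a page and starts from the definitions. Its tools are the Cauchy--Schwarz and Jensen inequalities and an expansion of $Y^*Y$ in the last qubit. The same key lemma gives short proofs of their high order Talagrand inequality and their noise stability estimate, with better constants.
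\end{abstract}

\maketitle

\section{Introduction}

The influence of a variable on a function $f:\{-1,1\}^n\to\{-1,1\}$ is the probability that flipping this variable changes $f$. Kahn, Kalai and Linial \cite{KKL} discovered that some variable always has influence at least $c\,\Var[f]\log n/n$. Behind this lies a statement that does not involve $n$: if all influences are small, then their sum is large compared with the variance. Talagrand \cite{T} refined their result, and the book \cite{O} describes the subject that grew from it.

Montanaro and Osborne \cite{MO} carried these questions over to the algebra $M_2(\C)^{\otimes n}$ of $n$ qubits. Let $\tau$ be its normalized trace and $\|X\|_p=\tau(|X|^p)^{1/p}$, and let $\|X\|$ be the operator norm. Write $E_j$ for the normalized partial trace over the $j$-th qubit, regarded as a map of the algebra into itself, and put $d_jA=A-E_jA$. The $L^p$-influences and the variance of $A$ are
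\[
\Inf_j^p[A]=\|d_jA\|_p^p,\qquad \Inf^p[A]=\sum_{j=1}^n\Inf_j^p[A],\qquad \Var[A]=\|A-\tau(A)\mathbf 1\|_2^2 .
\]
For $p=1$ the influences are called \emph{geometric}. Our main purpose is to give a simple proof of the following theorem of Blecher, Gao and Xu \cite[Theorem 1.1]{BGX}, whose argument gives $180000$ in place of $6$.

\begin{thm}\label{thm:main1}
If $A\in M_2(\C)^{\otimes n}$ satisfies $\|A\|\le1$ and $\Var[A]>0$, then
\[
\max_j\Inf_j^1[A]\ge 2^{-6\,\Inf^1[A]/\Var[A]}.
\]
\end{thm}

The proof in \cite{BGX}, like the independent one of Jiao, Lin, Luo and Zhou \cite{JLLZ1}, combines random restrictions with the quantum log-Sobolev inequality. A shorter route goes through the inequality
\[
\Var[A]\le C\sum_{j=1}^n\frac{\Inf_j^1[A]\,(1+\Inf_j^1[A])}{1+\log^+(1/\Inf_j^1[A])}
\]
of Rouz\'e, Wirth and Zhang \cite[Theorem 3.6]{RWZ}. Since $\Inf_j^1[A]\le1$, replacing each denominator by the smallest one gives Theorem \ref{thm:main1} with some absolute constant. This is the shortest earlier proof we know. It integrates along the depolarizing semigroup and applies the optimal quantum hypercontractive inequality of \cite{MO} for a continuum of exponents. That inequality rests in turn on Bonami's two-point inequality \cite{Bon} and King's inequality for Schatten norms of block matrices \cite{King}. The variance decay method of Chang and Li \cite{CL} also uses the semigroup and its hypercontractivity.

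We need none of these results. They are replaced by one estimate on the Pauli coefficients of an arbitrary operator $X$,
\begin{equation}\label{eq:intro}
\sum_s5^{-|s|}|\widehat X_s|^2\le\|X\|_1\|X\|_2,
\end{equation}
which we prove by elementary means. Theorem \ref{thm:main1} follows from it by a single application of Jensen's inequality.

As a statement, \eqref{eq:intro} is not new: hypercontractivity gives it with $3$ in place of $5$. The point is that the value of this constant does not matter, and that with $5$ the difficulty caused by noncommutativity disappears. Our induction is a matrix version of the classical proof of Bonami's fourth moment lemma \cite[Section 9.1]{O}. Its closest quantum relative that we know is the recursion of Chen and Brand\~ao \cite{CB}, which is based on uniform smoothness of Schatten norms. The passage from \eqref{eq:intro} to Theorem \ref{thm:main1} follows the classical argument of \cite{KKL}, as presented in \cite[Section 9.6]{O}.

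The estimate \eqref{eq:intro} also yields the other two main results of \cite{BGX}. For a nonempty set $J\subseteq[n]=\{1,\dots,n\}$, put $d_J=\prod_{j\in J}d_j$ and $\Inf_J^1[A]=\|d_JA\|_1$. Let $W_{\ge k}[A]$ be the Fourier weight of $A$ in degrees at least $k$ (see Section 2).

\begin{thm}\label{thm:main2}
If $A\in M_2(\C)^{\otimes n}$ satisfies $\|A\|\le1$ and $1\le k\le n$, then
\begin{equation}\label{eq:high}
W_{\ge k}[A]\le2(4k)^k\sum_{|J|=k}\frac{\Inf_J^1[A]}{[\log(1/\Inf_J^1[A])]^k}
\end{equation}
and
\begin{equation}\label{eq:highkkl}
\max_{|J|=k}\Inf_J^1[A]\ge10^{-3}\Big(\frac{\log n}{n}\Big)^kW_{\ge k}[A].
\end{equation}
\end{thm}

A summand in \eqref{eq:high} is read as $0$ if $\Inf_J^1[A]=0$, and as $+\infty$ if $\Inf_J^1[A]=1$. Since $2(4k)^k\le(8e)^kk!\le24^kk!$, this contains \cite[Theorem 1.2]{BGX}. The classical version is due to Przyby{\l}owski \cite{P}, and related quantum inequalities appear in \cite{CL}.

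The last result concerns the noise stability $S_\delta[A]$, defined in Section 2. It is \cite[Theorem 1.3]{BGX} with explicit constants, and it extends the theorems of Benjamini, Kalai and Schramm \cite{BKS} and of Keller and Kindler \cite{KK}.

\begin{thm}\label{thm:main3}
If $A\in M_2(\C)^{\otimes n}$ satisfies $\|A\|\le1$ and $0<\delta<1$, then
\[
S_\delta[A]\le\Big(\sum_{j=1}^n\Inf_j^1[A]^2\Big)^{\frac{1-\delta}{2\log5}}.
\]
\end{thm}

Here we apply \eqref{eq:intro} to martingale differences. On the classical cube this device goes back to Falik and Samorodnitsky \cite{FS}. Its use for noise stability is due to van Handel \cite[Lemma 11]{R}; see also \cite{IZ}.

Section 2 fixes the notation. Section 3 contains the whole proof of Theorem \ref{thm:main1}. Theorems \ref{thm:main2} and \ref{thm:main3} are derived in Sections 4 and 5, and Section 6 comments on $L^p$-influences for $p>1$.

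\section{Preliminaries on Quantum Boolean Analysis}

Let $\sigma_0=\mathbf 1,\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $s\in\{0,1,2,3\}^n$, set
\[
\sigma_s=\sigma_{s_1}\otimes\dots\otimes\sigma_{s_n},\qquad \supp s=\{j:s_j\ne0\},\qquad |s|=|\supp s|.
\]
The $\sigma_s$ are self-adjoint unitaries, and they form an orthonormal basis for the inner product $\langle X,Y\rangle=\tau(X^*Y)$. We write $A=\sum_s\widehat A_s\sigma_s$. Then
\[
\Var[A]=\sum_{s\ne0}|\widehat A_s|^2,\qquad W_{\ge k}[A]=\sum_{|s|\ge k}|\widehat A_s|^2,\qquad S_\delta[A]=\sum_{s\ne0}\delta^{|s|}|\widehat A_s|^2,
\]
where the last two formulas are definitions. As in \cite[Section 2]{BGX}, the noise stability is a covariance, so it omits the term $s=0$.

The map $d_J$ is the orthogonal projection onto the span of the $\sigma_s$ with $\supp s\supseteq J$. Hence, if $\|A\|\le1$, then
\begin{equation}\label{eq:l2l1}
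\sum_{\supp s\supseteq J}|\widehat A_s|^2=\|d_JA\|_2^2=\tau(A^*d_JA)\le\|d_JA\|_1=\Inf_J^1[A].
\end{equation}
Also $\Inf_J^1[A]\le\|d_JA\|_2\le\|A\|_2\le1$ in this case.

All logarithms are natural. We will use the numerical inequality
\begin{equation}\label{eq:num}
x\le e^{x/e}\le(8/5)^x\qquad(x\ge0).
\end{equation}

\section{Proof of Theorem \ref{thm:main1}}

\subsection{A key lemma}

All three theorems come from the next estimate.

\begin{lem}\label{lem:key}
Every $X\in M_2(\C)^{\otimes n}$ satisfies
\[
\sum_s5^{-|s|}|\widehat X_s|^2\le\|X\|_1\|X\|_2 .
\]
\end{lem}

We obtain it from a fourth moment bound.

\begin{lem}\label{lem:four}
Every $Y\in M_2(\C)^{\otimes n}$ satisfies $\|Y^*Y\|_2\le\sum_s5^{|s|}|\widehat Y_s|^2$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, $Y$ is a scalar and equality holds. For $n\ge1$, write $Y=\sum_{k=0}^3Y_k\otimes\sigma_k$, and put $y_k=\|Y_k^*Y_k\|_2^{1/2}=\|Y_kY_k^*\|_2^{1/2}$ and $u=y_1^2+y_2^2+y_3^2$. By Cauchy--Schwarz,
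\[
\|Y_k^*Y_l\|_2^2=\tau(Y_kY_k^*\,Y_lY_l^*)\le y_k^2y_l^2 .
\]
Now expand
\[
Y^*Y=\Big[Y_0^*Y_0\otimes\sigma_0+\sum_{k=1}^3(Y_0^*Y_k+Y_k^*Y_0)\otimes\sigma_k\Big]+\sum_{k,l=1}^3Y_k^*Y_l\otimes\sigma_k\sigma_l .
\]
The four terms in the bracket are orthogonal, and each $\sigma_k\sigma_l$ is unitary. Therefore
\[
\|Y^*Y\|_2\le(y_0^4+4y_0^2u)^{1/2}+(y_1+y_2+y_3)^2\le(y_0^2+2u)+3u=y_0^2+5u .
\]
The Pauli coefficients of $Y_k$ are the $\widehat Y_s$ with $s_n=k$. So the induction hypothesis, applied to $Y_0,\dots,Y_3$, bounds $y_0^2+5u$ by $\sum_s5^{|s|}|\widehat Y_s|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Call the left-hand side $q$, and let $Y=\sum_s5^{-|s|}\widehat X_s\sigma_s$. Then $q=\langle Y,X\rangle$, and $\|Y^*Y\|_2\le q$ by Lemma \ref{lem:four}. Write $X=U|X|$ with $U$ unitary. Two applications of Cauchy--Schwarz give
\[
q^2=\big\langle Y|X|^{1/2},U|X|^{1/2}\big\rangle^2\le\|X\|_1\,\tau(|X|\,Y^*Y)\le\|X\|_1\|X\|_2\,q .\qedhere
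\]
\end{proof}

\subsection{The dimension-free bound}

If $\|A\|\le1$, then Lemma \ref{lem:key} for $X=d_JA$, together with \eqref{eq:l2l1}, gives
\begin{equation}\label{eq:32}
\sum_{\supp s\supseteq J}5^{-|s|}|\widehat A_s|^2\le\Inf_J^1[A]^{3/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Put $V=\Var[A]$, $K=\Inf^1[A]/V$ and $M=\max_j\Inf_j^1[A]$. The numbers $|\widehat A_s|^2/V$, $s\ne0$, form a probability distribution. Under it, $|s|$ has mean $\sum_j\|d_jA\|_2^2/V$, which is at most $K$ by \eqref{eq:l2l1}. Jensen's inequality, and then \eqref{eq:32} summed over $J=\{j\}$, give
\[
5^{-K}V\le\sum_{s\ne0}5^{-|s|}|\widehat A_s|^2\le\sum_{j=1}^n\Inf_j^1[A]^{3/2}\le\sqrt M\,KV .
\]
By \eqref{eq:num}, it follows that $\sqrt M\ge(K5^K)^{-1}\ge8^{-K}$, that is, $M\ge2^{-6K}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}

\begin{proof}[Proof of \eqref{eq:high}]
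The support of $s$ has $\binom{|s|}{k}$ subsets of size $k$, so
\[
W_{\ge k}[A]=\sum_{|J|=k}w_J,\qquad\text{where}\quad w_J=\sum_{\supp s\supseteq J}\binom{|s|}{k}^{-1}|\widehat A_s|^2 .
\]
Fix $J$, and put $a=\Inf_J^1[A]$ and $L=\log(1/a)$. We must show that $w_J\le2(4k/L)^ka$, and we may assume $0<a<1$. For every integer $m\ge k$,
\[
\binom mk^{-1}\le\Big(\frac{4k}{L}\Big)^k+5^{L/4}\,5^{-m}.
\]
Indeed, if $m\ge L/4$ this follows from $\binom mk\ge(m/k)^k$, and otherwise the second term exceeds $1$. Hence \eqref{eq:l2l1} and \eqref{eq:32} give
\[
w_J\le\Big(\frac{4k}{L}\Big)^ka+5^{L/4}a^{3/2}.
\]
Since $\frac12-\frac{\log5}{4}>\frac1{4e}$, we have $5^{L/4}a^{1/2}\le e^{-L/(4e)}$. This is at most $(4k/L)^k$, by \eqref{eq:num} with $x=L/(4k)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:highkkl}]
We use the dichotomy from \cite[Section 4]{BGX}. Let $M$ be the maximum in \eqref{eq:highkkl}, and assume $n\ge2$, the case $n=1$ being trivial. If $M\ge n^{-k/2}$, the claim holds because $\log n\le\sqrt n$ and $W_{\ge k}[A]\le1$. Otherwise every logarithm in \eqref{eq:high} is at least $\frac k2\log n$, and so
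\[
W_{\ge k}[A]\le2\binom nk\Big(\frac8{\log n}\Big)^kM\le\frac{2\cdot8^k}{k!}\Big(\frac n{\log n}\Big)^kM .
\]
Finally, $8^k/k!\le8^8/8!<500$.
\end{proof}

\section{Proof of Theorem \ref{thm:main3}}

Write $\mathcal V[A]=\sum_j\Inf_j^1[A]^2$. We first treat $\delta=1/5$, where no bound on $\|A\|$ is needed.

\begin{lem}\label{lem:stab}
Every $A\in M_2(\C)^{\otimes n}$ satisfies $S_{1/5}[A]^2\le\Var[A]\,\mathcal V[A]$.
\end{lem}

\begin{proof}
Let $X_j=E_{j+1}\cdots E_nd_jA$. This is the sum of the terms $\widehat A_s\sigma_s$ with $\max\supp s=j$, so $\sum_j\|X_j\|_2^2=\Var[A]$. Each $E_i$ is the average of the conjugations by the four Pauli matrices on the $i$-th qubit. It therefore contracts every Schatten norm, and $\|X_j\|_1\le\Inf_j^1[A]$. By Lemma \ref{lem:key} and Cauchy--Schwarz,
\[
S_{1/5}[A]\le\sum_{j=1}^n\|X_j\|_1\|X_j\|_2\le\big(\mathcal V[A]\,\Var[A]\big)^{1/2}.\qedhere
\]
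\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
We may assume that $V=\Var[A]>0$. Let $\theta=(1-\delta)/\log5$. Then $0<\theta<1$ and $\delta\le e^{\delta-1}=5^{-\theta}$. The concavity of $x^\theta$ and Lemma \ref{lem:stab} give
\[
\frac{S_\delta[A]}V\le\sum_{s\ne0}\frac{|\widehat A_s|^2}{V}\big(5^{-|s|}\big)^\theta\le\Big(\frac{S_{1/5}[A]}V\Big)^\theta\le\Big(\frac{\mathcal V[A]}V\Big)^{\theta/2}.
\]
As $V\le1$, we conclude that $S_\delta[A]\le V^{1-\theta/2}\,\mathcal V[A]^{\theta/2}\le\mathcal V[A]^{\theta/2}$.
\end{proof}

\section{Summary and Discussions}

\subsection{$L^p$-influences for $p<2$}

Let $V=\Var[A]>0$. Jensen's inequality gives $S_{1/5}[A]\ge V5^{-\Inf^2[A]/V}$, so Lemma \ref{lem:stab} implies
\begin{equation}\label{eq:fs}
\mathcal V[A]\ge V\cdot25^{-\Inf^2[A]/V}.
\end{equation}
This is a quantum form of the inequality of \cite{FS}, and it recovers the $L^p$ version of Theorem \ref{thm:main1} proved in \cite{JLLZ1}. Suppose that $\|A\|\le1$ and $1\le p<2$, and put $K=\Inf^p[A]/V$ and $M=\max_j\Inf_j^p[A]$. Since $\|d_jA\|\le2$, we have $\Inf^2[A]\le2KV$. Moreover, $\mathcal V[A]\le\sum_j\|d_jA\|_p^2\le M^{(2-p)/p}KV$. Thus \eqref{eq:fs} and \eqref{eq:num} give $M^{(2-p)/p}\ge K^{-1}625^{-K}\ge2^{-10K}$, that is,
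\[
\max_j\Inf_j^p[A]\ge2^{-\frac{10p}{2-p}\,\Inf^p[A]/\Var[A]}.
\]

\subsection{$L^2$-influences}

The last bound degenerates as $p\to2$. For self-adjoint unitaries the case $p=2$ was conjectured in \cite{MO}, and it was recently proved by Jiao, Lin, Luo and Zhou \cite{JLLZ2}. Their argument combines commutator estimates with hypercontractivity and uses the identity $A^2=\mathbf 1$, which is not available for the general contractions of Theorem \ref{thm:main1}. The method of this paper does not give their theorem.

\end{document}
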